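\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\boo}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title{A short proof of the infinite order phase transition\\ in the slow bond TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
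\maketitle

\begin{abstract}
Slowing one bond of TASEP from rate $1$ to rate $1-\e$ lowers the maximal current for every $\e>0$. Sarkar, Sly and Zhang proved that the loss is smaller than every power of $\e$. We give a short proof of their theorem, which also bounds the loss by $\exp(-\frac12\e^{-1/15})$.

We work in last passage percolation and reinforce the diagonal one site at a time. A site can affect the passage time only if it is nearly optimal on every scale. We measure its distance from optimality using Busemann functions, and show that the resulting variables have independent increments across scales. The probability that a site matters is then bounded by a telescoping product.
\end{abstract}

\section{Introduction}

Each particle of the Totally Asymmetric Simple Exclusion Process (TASEP) on $\Z$ tries to jump one step to the right at rate $1$, and succeeds if the target site is empty. The largest current this system can carry is $\frac14$. The slow bond problem of Janowsky and Lebowitz~\cite{JL} asks whether this value drops when the rate of one bond is lowered to $1-\e$, however small $\e$ is. Simulations suggested that it does not~\cite{HTN}, but Basu, Sidoravicius and Sly~\cite{BSS} proved that it does.

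The question has a standard translation into Last Passage Percolation (LPP). Let $T_n$ be the passage time from $(0,0)$ to $(n,n)$ with independent exponential weights of rate $1$, so that $\E[T_n]/n\to4$~\cite{Rost}. Let $T_n^\e$ be the passage time when the weights on the diagonal have rate $1-\e$ instead. The maximal current with a slow bond is $1/(4+\Xi(\e))$, where
\[
\Xi(\e)=\lim_{n\to\infty}\frac1n\E[T_n^\e]-4 .
\]
Sarkar, Sly and Zhang~\cite{SSZ} showed that $\Xi$ vanishes to infinite order at $0$. We reprove this in a stronger form.

\begin{maintheorem}\label{t:main}
For all sufficiently small $\e>0$,
\[
\Xi(\e)\le \exp\big(-\tfrac12\e^{-1/15}\big).
\]
In particular, $\Xi(\e)=O(\e^C)$ for every $C\ge1$.
\end{maintheorem}

The second assertion is the main theorem of~\cite{SSZ}. Its authors expected that their method could be pushed to $\exp(-(\log\e^{-1})^C)$ for some $C>1$. The predicted order is $e^{-c/\e}$ (see~\cite{CLST,SSZ}). We do not reach it, and we have not optimised the exponent $1/15$.

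The proof in~\cite{SSZ} controls the time that near geodesics spend close to the diagonal. It ranks near geodesics, bounds how many of them can be disjoint, and rules out multiple peaks of the passage time profile using the RSK correspondence and random walk bridges. We keep its guiding idea, which is to show by induction on the scale $\ell$ that reinforcement gains much less than $\ell^{1/3}$. We use none of the estimates just listed. Our inputs concern only the Busemann functions of the unperturbed model, and all come from the queueing and coupling approach to LPP~\cite{FS,EJS,Shen}.

\subsection{Proof Sketch}

Let $Z_N$ be the largest increase, due to reinforcement, of a passage time between two of the first $N$ diagonal sites. This quantity is subadditive, so $\Xi(\e)\le\E[Z_N]/N$. We show that $Z_N$ stays below $N^{1/3}$ until $N$ is about $\exp(\e^{-1/15})$. Subadditivity and independence give $Z_N$ an exponential tail on the scale of its median, as in Khas'minskii's lemma~\cite{Kh}. It is therefore enough to bound the median.

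Reinforce the sites from left to right. A site contributes only if it lies on the geodesic just after it has been reinforced, and then it contributes about $\e$. We call such a site pivotal. Apart from sites near the endpoints, which are handled by the previous scale, we need each site to be pivotal with probability roughly $N^{-2/3}$.

Reinforcement within distance $\ell$ of a site can make up a deficit of at most $Z_\ell$. So at a pivotal site, no detour on scale $\ell$ has an advantage of more than about $Z_\ell$ in the original weights. For each of a sequence of scales $\ell_k$, we bound from below the advantage of the best detour above the site by the maximum $Y_k$ of a random walk. Detours below the site give a second sequence $Y_k^*$. Comparisons of this kind go back to Cator and Pimentel~\cite{CP}. Bal\'azs, Busani and Sepp\"al\"ainen~\cite{BBS} used one, at a single scale, to bound the probability that a geodesic passes through a given point.

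The main observation is that all scales can be treated at once. The two sequences are independent, and each has independent increments. This parallels a theorem of Fan and Sepp\"al\"ainen~\cite{FS} on the Busemann increment across one edge. The variable $Y_k$ is exponential with a rate $\kappa_k$ of roughly $\ell_k^{-1/3}$, and
\[
\P[Y_k-Y_{k-1}\le x]\le\frac{\kappa_k}{\kappa_{k-1}}(1+\kappa_{k-1}x).
\]
The ratios telescope, giving roughly $N^{-1/3}$ for each of the two sequences. By the induction hypothesis, the remaining factors have a bounded product. In particular we do not lose a constant factor at each scale, which is why the induction runs for so long.

\subsection*{Organisation of the paper}
Section~\ref{s:prelim} fixes notation and compares passage times with Busemann functions. Section~\ref{s:piv} bounds the tail of $Z_N$ and the probability that a site is pivotal. Section~\ref{s:main} carries out the induction. The joint law of the $Y_k$ and $Y_k^*$, which is used in Section~\ref{s:piv}, is found in Section~\ref{s:joint}.

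\section{Notation and Preliminaries}\label{s:prelim}

We write $\ba=(a,a)$ for $a\in\Z$, $e_1=(1,0)$, $e_2=(0,1)$ and $\llbracket a,b\rrbracket=[a,b]\cap\Z$. The coordinatewise order on $\Z^2$ is denoted by $\preceq$, and $\Exp(\lambda)$ is the exponential law of rate $\lambda$.

Let $\{\xi(v)\}_{v\in\Z^2}$ be independent $\Exp(1)$ weights. For $u\preceq v$, the passage time $T_{u,v}$ is the largest total weight of an up-right path from $u$ to $v$, endpoints included. The almost surely unique maximiser is the geodesic $\Gamma_{u,v}$.

To \emph{reinforce} a site $p\in\Z$ is to replace $\xi(\bp)$ by $\xi(\bp)/(1-\e)$. For $S\subset\Z$, let $T^S_{u,v}$ and $\Gamma^S_{u,v}$ be the passage time and geodesic when the sites of $S$ are reinforced. Thus $T_n=T_{\boo,\bn}$ and $T_n^\e=T^\Z_{\boo,\bn}$. The \emph{gain} of a finite interval $I\subset\Z$ is
\[
Z(I)=\max_{a,b\in I,\ a\le b}\big(T^\Z_{\ba,\bb}-T_{\ba,\bb}\big),
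\]
with $Z(\emptyset)=0$. It is increasing in $I$ and depends only on the weights in $I\times I$. We put $Z_N=Z(\llbracket1,N\rrbracket)$.

Throughout, $\e$ is small enough that the integer $r=\lfloor\e^{-1/15}\rfloor$ exceeds any absolute constant we need. Reinforcing $p$ adds at most $2r^{-15}\xi(\bp)$ to its weight. Our lengths, tilts, windows and target bounds are
\[
\ell_k=r^{6k},\qquad \theta_k=r^{1-2k},\qquad m_k=\theta_k\ell_k,\qquad z_k=r^{-4}\ell_k^{1/3}=r^{2k-4}.
\]
Note that $\theta_k^3\ell_k=\theta_k^2m_k=r^3$. We only use indices $k$ with $\ell_k\le e^r$, so that $k\le r$.

\subsection{Results on the unperturbed LPP}

We recall the standard facts on Busemann functions from~\cite[Section 2]{FS}. Fix $\alpha\in(0,1)$ and let $u_s=-(\lfloor(1-\alpha)^2s\rfloor,\lfloor\alpha^2s\rfloor)$. Almost surely the limit
\[
H^\alpha(v)=\lim_{s\to\infty}(T_{u_s,v}-T_{u_s,\boo})
\]
exists for all $v\in\Z^2$, and $H^\alpha(v)=\xi(v)+\max\{H^\alpha(v-e_1),H^\alpha(v-e_2)\}$. Following the maximum backwards from $v$ produces an infinite up-right path $\pi^\alpha_v$ ending at $v$, which comes from the asymptotic direction of $u_s$. For $w\preceq v$,
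\begin{equation}\label{e:H}
H^\alpha(v)\ge H^\alpha(w)+T_{w,v}-\xi(w),\qquad\text{with equality if }w\in\pi^\alpha_v .
\end{equation}
The increments of $H^\alpha$ along a down-right path are independent. Their law is $\Exp(\alpha)$ on vertical edges and $\Exp(1-\alpha)$ on horizontal edges. In particular
\[
J^\alpha_j=H^\alpha(0,j)-H^\alpha(0,j-1),\qquad j\in\Z,
\]
are independent $\Exp(\alpha)$ variables, and $J_j^\alpha$ depends only on the weights at vertices $w\preceq(0,j)$.

On a quadrant, $H^\alpha$ is the stationary LPP process. The first step bound of Emrah, Janjigian and Sepp\"al\"ainen for that process reads as follows.

\begin{theorem}[{\cite[Section 3]{EJS}}]\label{t:exit}
There is $c>0$ with the following property. Let $u\preceq v$ and $(s_1,s_2)=v-u+\bone$, with $\frac12\le s_2/s_1\le2$. Put $\zeta=\sqrt{s_2}/(\sqrt{s_1}+\sqrt{s_2})$. With probability at least $1-e^{-cs_1|\alpha-\zeta|^3}$, the path $\pi^\alpha_v$ enters the quadrant $\{w:w\succeq u\}$ from below if $\alpha>\zeta$, and from the left if $\alpha<\zeta$.
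\end{theorem}

We combine this with the usual path crossing argument.

\begin{lemma}\label{l:compare}
Let $k\ge1$. With probability at least $1-e^{-2r}$,
\begin{equation}\label{e:compare}
J_j^{1/2+\theta_k}\le T_{\ba,(0,j)}-T_{\ba,(0,j-1)}\le J_j^{1/2-\theta_k}
\qquad\text{for all } a\le1-\ell_k,\ \ -m_k<j\le m_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=1-a\ge\ell_k$ and $|j|\le m_k$. For $u=\ba$ and $v=(0,j)$ we have $(s_1,s_2)=(s,s+j)$, so
\[
|\zeta-\tfrac12|=\frac{|j|}{2(\sqrt s+\sqrt{s+j})^2}\le\frac{\theta_k}2 .
\]
Hence, except with probability $2e^{-c\theta_k^3s/8}$, the path $\pi_v^{1/2+\theta_k}$ enters $\{w\succeq\ba\}$ from below and $\pi_v^{1/2-\theta_k}$ enters it from the left. These probabilities sum over $j$ and $s$ to $O(m_k\theta_k^{-3}e^{-cr^3/8})$. This is at most $e^{-2r}$, since $m_k$ and $\theta_k^{-3}$ are at most $e^r$.

Suppose that no exception occurs, and let $v=(0,j)$ and $v'=(0,j-1)$. The path $\pi_v^{1/2+\theta_k}$ crosses the rectangle with corners $\ba$ and $v'$ from bottom to top, so it meets $\Gamma_{\ba,v'}$ at some vertex $w$. Then
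\[
J_j^{1/2+\theta_k}\le T_{w,v}-T_{w,v'}\le T_{\ba,v}-T_{\ba,v'},
\]
first by~\eqref{e:H} and then because $w\in\Gamma_{\ba,v'}$. Similarly, $\pi_{v'}^{1/2-\theta_k}$ crosses the rectangle from left to right and meets $\Gamma_{\ba,v}$. This gives the two reverse inequalities for $J_j^{1/2-\theta_k}$.
\end{proof}

\section{Tails of the gain and pivotal sites}\label{s:piv}

We begin with two elementary properties of the gain.

\begin{lemma}\label{l:sub}
If a finite interval $I$ is disjoint from $S\subset\Z$, then $T^{S\cup I}_{u,v}\le T^S_{u,v}+Z(I)$ for all $u\preceq v$. Consequently, if an interval is partitioned into intervals, its gain is at most the sum of their gains.
\end{lemma}

\begin{proof}
If $\Gamma^{S\cup I}_{u,v}$ visits no site of $I$, the inequality is clear. Otherwise let $\bp$ and $\bq$ be its first and last such visits. The stretch from $\bp$ to $\bq$ has weight at most $T^\Z_{\bp,\bq}\le T_{\bp,\bq}+Z(I)$. Replacing this stretch by $\Gamma_{\bp,\bq}$ gives a path whose weight, with only $S$ reinforced, is at least $T^{S\cup I}_{u,v}-Z(I)$. For the second claim, reinforce the parts one after another.
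\end{proof}

\begin{lemma}\label{l:tail}
Let $N\le e^r$ and $z\ge r^{-14}$. If $\P[Z_N>z]\le\frac12$, then $\P[Z_N>36rz]\le e^{-2r}$.
\end{lemma}

\begin{proof}
Let $\tau_0=0$, and let $\tau_j$ be the first $t>\tau_{j-1}$ with $Z(\llbracket\tau_{j-1}+1,t\rrbracket)>z$. The event $\{\tau_{j-1}=s\}$ depends on the weights in $\llbracket1,s\rrbracket^2$, so it is independent of $Z(\llbracket s+1,N\rrbracket)$. By induction, $\P[\tau_j\le N]\le2^{-j}$.

Except with probability $2^{-4r}+Ne^{-4r}\le e^{-2r}$, we therefore have $\tau_{4r}>N$ and $\xi(\bp)\le4r$ for all $p\in\llbracket1,N\rrbracket$. In that case $\llbracket1,N\rrbracket$ splits into at most $4r$ intervals of gain at most $z$, and fewer than $4r$ single sites $\tau_j$ of gain at most $8r^{-14}$. Lemma~\ref{l:sub} gives $Z_N\le4r(z+8r^{-14})\le36rz$.
\end{proof}

\subsection{Probability of a pivotal site}

Call $p\in\Z$ \emph{$n$-pivotal} if $\bp\in\Gamma^{(-\infty,p]}_{\ba,\bb}$ for some $a\le p-\ell_n$ and $b\ge p+\ell_n$.

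\begin{proposition}\label{p:piv}
There is an absolute constant $C_0$ with the following property. Let $n\ge0$ and $\ell_n\le e^r$, and suppose that $\P[Z_{\ell_k}>z_k]\le e^{-2r}$ for all $k\le n$. Then each site is $n$-pivotal with probability at most $C_0r^{4-4n}$.
\end{proposition}

The bound is trivial for $n\le1$, so fix $n\ge2$. By translation invariance we consider the site $1$.

Passage times to $\bb$ are handled by the rotated field $\tilde\xi(v)=\xi(\bone-v)$. Let $\tilde J^\alpha_j$ be the variables $J_j^\alpha$ of this field, and put
\[
A_i=\tilde J_{2-i}^{1/2-\theta_n},\qquad i\ge2 .
\]
These are independent $\Exp(\frac12-\theta_n)$ variables. They depend only on $\{\xi(v):v\succeq\bone\}$, so they are independent of all the $J_j^\alpha$. When~\eqref{e:compare} holds for $\tilde\xi$ at scale $n$, we have
\begin{equation}\label{e:future}
T_{(1,i-1),\bb}-T_{(1,i),\bb}\le A_i\qquad\text{for all } b\ge1+\ell_n,\ \ 2\le i\le m_n .
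\end{equation}
For $1\le k\le n$ define
\[
W_k(j)=\sum_{i=1}^jJ_i^{1/2+\theta_k}-\sum_{i=2}^jA_i,\qquad Y_k=\sup_{j\ge1}W_k(j),\qquad \kappa_k=\theta_k+\theta_n .
\]
Let $Y_k^*$ be the variable $Y_k$ computed from the reflected field $\xi^*(x,y)=\xi(y,x)$. The next estimate involves no reinforcement, and is proved in Section~\ref{s:joint}.

\begin{proposition}\label{p:joint}
For all $x_2,\dots,x_n>0$,
\[
\P\big[Y_k\le x_k\text{ and }Y_k^*\le x_k\text{ for all }2\le k\le n\big]\le\Big(\frac{\kappa_n}{\kappa_1}\Big)^2\exp\Big(2\sum_{k=2}^n\kappa_{k-1}x_k\Big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:piv}]
Let $I_k=\llbracket2-\ell_k,1\rrbracket$. Let $\cG$ be the event that the following statements, and their counterparts for $\xi^*$, hold for all $2\le k\le n$:
\begin{enumerate}
\item[(a)] the comparison~\eqref{e:compare} at scale $k$, for both $\xi$ and $\tilde\xi$;
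\item[(b)] $J_1^{1/2-\theta_k}\le10r$ and $Z(I_k)\le z_k$;
\item[(c)] $Y_k=\max_{1\le j\le m_k}W_k(j)$.
\end{enumerate}
Each of the four statements in (a) and (b) fails with probability at most $e^{-2r}$. For (c), a step $\Delta$ of $W_k$ satisfies
\[
\E[e^{\kappa_k\Delta/2}]=1-\frac{\kappa_k^2}{(1+\theta_k-\theta_n)^2}\le1-\frac{\theta_k^2}2 .
\]
By the maximal inequality for positive supermartingales, the probability that $W_k(j)\ge W_k(1)$ for some $j>m_k$ is at most $(1-\theta_k^2/2)^{m_k}\le e^{-r^3/2}$. Altogether $\P[\cG^c]\le10ne^{-2r}\le e^{-r}$.

Suppose that $\cG$ occurs and that $1$ is $n$-pivotal, with endpoints $a,b$ and geodesic $\Gamma$. Fix $2\le k\le n$, and let $q$ be the largest integer with $q\le1-\ell_k$ and $\bq\in\Gamma$. The part of $\Gamma$ from $\bq$ to $\bb$ is a reinforced geodesic through $\bone$, and the only reinforced sites it visits are $q$ and sites of $I_k$. The extra weight at $\bq$ is collected by every path from $\bq$ to $\bb$. Cancelling it and applying Lemma~\ref{l:sub}, we get
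\[
T_{\bq,\bb}\le T^{I_k}_{\bq,\bone}-\xi(\bone)+T_{\bone,\bb}\le T_{\bq,\bone}-\xi(\bone)+T_{\bone,\bb}+z_k .
\]
By (a), (b) and their counterparts for $\xi^*$,
\[
T_{\bq,\bone}-\xi(\bone)=\max\{T_{\bq,e_1},T_{\bq,e_2}\}\le T_{\bq,\boo}+10r .
\]
Now consider paths from $\bq$ to $\bb$ that use the edge from $(0,j)$ to $(1,j)$, where $1\le j\le m_k$. By~\eqref{e:compare} and~\eqref{e:future},
\begin{align*}
W_k(j)&\le\big(T_{\bq,(0,j)}-T_{\bq,\boo}\big)-\big(T_{\bone,\bb}-T_{(1,j),\bb}\big)\\
&\le T_{\bq,\bb}-T_{\bq,\boo}-T_{\bone,\bb}\ \le\ z_k+10r .
\end{align*}
By (c), $Y_k\le x_k:=z_k+10r$. Reflection preserves both $\cG$ and pivotality, so also $Y_k^*\le x_k$.

It remains to apply Proposition~\ref{p:joint}. We have $\kappa_n/\kappa_1\le2r^{2-2n}$ and $\kappa_{k-1}\le2r^{3-2k}$. Since $n\le r$,
\[
\sum_{k=2}^n\kappa_{k-1}x_k\le\sum_{k=2}^n\Big(\frac2r+20r^{4-2k}\Big)\le23 .
\]
So $1$ is $n$-pivotal with probability at most $4e^{46}r^{4-4n}+e^{-r}$. As $e^{-r}\le\ell_n^{-1}\le r^{4-4n}$, we may take $C_0=5e^{46}$.
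\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{theorem}\label{t:induc}
For every $n\ge0$ with $\ell_n\le e^r$, we have $\P[Z_{\ell_n}>z_n]\le e^{-2r}$.
\end{theorem}

\begin{proof}
The case $n=0$ holds because $Z_1\le2r^{-15}\xi(\bone)$ and $z_0=r^{-4}$. Assume the bound for all indices up to $n$, and suppose that $N=\ell_{n+1}\le e^r$. Divide $\llbracket1,N\rrbracket$ into $r^6$ blocks of length $\ell_n$. With probability at least $\frac12$, all of the following hold:
\begin{enumerate}
\item[(i)] every block has gain at most $z_n$;
\item[(ii)] $\xi(\bp)\le4r$ for all $p\in\llbracket1,N\rrbracket$;
\item[(iii)] at most $4C_0r^{4-4n}N=4C_0r^{2n+10}$ sites of $\llbracket1,N\rrbracket$ are $n$-pivotal.
\end{enumerate}
Indeed, (i) and (ii) fail with total probability at most $r^6e^{-2r}+Ne^{-4r}$. By Proposition~\ref{p:piv} and Markov's inequality, (iii) fails with probability at most $\frac14$.

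Assume (i)--(iii). Take $1\le a\le b\le N$, and reinforce the sites of $\llbracket a,b\rrbracket$ from left to right. The sites $p<a+\ell_n$ form an interval that meets at most two blocks. By Lemma~\ref{l:sub}, together they raise the passage time from $\ba$ to $\bb$ by at most $2z_n$. The same is true of the remaining sites with $p>b-\ell_n$. Any other site $p$ raises the passage time only if $\bp$ lies on the new geodesic, which is $\Gamma^{(-\infty,p]}_{\ba,\bb}$. In that case $p$ is $n$-pivotal, and the increase is at most $8r^{-14}$. Since $a$ and $b$ were arbitrary,
\[
Z_N\le4z_n+8r^{-14}\cdot4C_0r^{2n+10}=(4+32C_0)z_n .
\]
This holds with probability at least $\frac12$. Since $36r(4+32C_0)z_n\le r^2z_n=z_{n+1}$, Lemma~\ref{l:tail} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $N$ be the largest $\ell_k$ not exceeding $e^r$, so that $N>r^{-6}e^r$. We have $Z_N\le\sum_{p=1}^N\xi(\bp)$, and hence $\E[Z_N^2]\le2N^2$. Theorem~\ref{t:induc} and the Cauchy--Schwarz inequality give
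\[
\E[Z_N]\le N^{1/3}+2Ne^{-r}.
\]
By Lemma~\ref{l:sub}, $\E[T_n^\e-T_n]\le\lceil(n+1)/N\rceil\,\E[Z_N]$ for every $n$. Dividing by $n$ and letting $n\to\infty$,
\[
\Xi(\e)\le\frac{\E[Z_N]}N\le r^4e^{-2r/3}+2e^{-r}.
\]
Since $r\ge\e^{-1/15}-1$, this is at most $\exp(-\frac12\e^{-1/15})$ for small $\e$.
\end{proof}

\section{Joint law of the detours}\label{s:joint}

It remains to prove Proposition~\ref{p:joint}. We quote three facts. The first describes Busemann functions of several directions on one line.

\begin{theorem}[{\cite[Theorem 3.2]{FS}}]\label{t:FS}
Let $\sigma\in(0,1)$ and let $F\subset(0,\sigma)$ be finite. The joint law of the sequences $J^\sigma$ and $J^\alpha$, $\alpha\in F$, can be realised as follows. There are random sequences $(g_i^\alpha)_{i\in\Z}$, $\alpha\in F$, jointly independent of $J^\sigma$, such that
\[
J_j^\alpha=d_j^\alpha-d_{j-1}^\alpha,\qquad\text{where}\quad d_j^\alpha=\sup_{i\le j}\big(g_i^\alpha+J_i^\sigma+\dots+J_j^\sigma\big)<\infty .
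\]
\end{theorem}

Here $d^\alpha$ lists the departure times from a queue with arrival times $g^\alpha$ and service times $J^\sigma$. In~\cite{FS} the full joint law is obtained by passing independent exponential sequences through queues in series. The sequence of smallest mean serves as the last queue for all the others, and we have recorded only this last step.

The second fact is the two-direction case of the main theorem of~\cite{Shen}, with the lattice rotated by $180^\circ$.

\begin{theorem}[\cite{Shen}]\label{t:Shen}
If $\alpha<\beta$, the increments of $H^\alpha$ along $\{(0,j):j\le0\}$ are independent of the increments of $H^\beta$ along $\{(i,0):i\le0\}$.
\end{theorem}

The third is Burke's theorem for the M/M/1 queue; see for instance the appendices of~\cite{FS}.

\begin{theorem}\label{t:Burke}
Let $\lambda<\sigma$, and let $s_i\sim\Exp(\sigma)$, $i\ge1$, and $a_i\sim\Exp(\lambda)$, $i\ge2$, be independent. Put
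\[
D_i=\sup_{j\ge i}\big(s_i+\dots+s_j-(a_2+\dots+a_j)\big),\qquad i\ge1 .
\]
Then $D_1\sim\Exp(\sigma-\lambda)$, and $D_1$ is independent of $(D_i-D_1)_{i\ge1}$.
\end{theorem}

In this queue, customer $i$ arrives at time $-(a_2+\dots+a_i)$, needs service $s_i$, and leaves at time $D_i$. The theorem says that the sojourn time of the last customer is independent of the earlier gaps between departures.

Let $X_1=Y_1$ and $X_k=Y_k-Y_{k-1}$ for $2\le k\le n$. Let $\cB$ be the collection of the variables $J_j^{1/2-\theta_k}$ with $j\le0$ and $1\le k\le n$.

\begin{lemma}\label{l:incr}
The variables $X_1,\dots,X_n$ and the collection $\cB$ are mutually independent. For $k\ge2$, the law of $X_k$ is a mixture of an atom at $0$, with weight $\kappa_k/\kappa_{k-1}$, and $\Exp(\kappa_k)$.
\end{lemma}

\begin{proof}
Let $\cF_k$ be generated by $X_{k+1},\dots,X_n$ and $\cB$. We first show that $Y_k$ is $\Exp(\kappa_k)$ and independent of $\cF_k$.

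Use Theorem~\ref{t:FS} with $\sigma=\frac12+\theta_k$, letting $F$ consist of the numbers $\frac12\pm\theta_h$, $1\le h\le n$, that are less than $\sigma$. Take the $A_i$ independent of this realisation. Subtract $d_0^\alpha$ from each sequence $g^\alpha$, so that $d_0^\alpha=0$. The shifted sequences and $\cB$ are functions of the original $g^\alpha$ and of $(J_j^\sigma)_{j\le0}$. They are therefore jointly independent of $(J^\sigma_j)_{j\ge1}$ and $(A_i)_{i\ge2}$. For $j\ge1$,
\[
J_1^\alpha+\dots+J_j^\alpha=d_j^\alpha=\max\Big\{J_1^\sigma+\dots+J_j^\sigma,\ \max_{1\le i\le j}\big(g_i^\alpha+J_i^\sigma+\dots+J_j^\sigma\big)\Big\}.
\]
Subtract $A_2+\dots+A_j$ and take the supremum over $j$. With $D_i$ defined as in Theorem~\ref{t:Burke} from $s_i=J_i^\sigma$ and $a_i=A_i$, we have $Y_k=D_1$ and
\[
Y_h-Y_k=\sup_{i\ge1}\big(g_i^{1/2+\theta_h}+D_i-D_1\big)^+\qquad\text{for }k<h\le n .
\]
Thus $\cF_k$ is determined by the shifted sequences, $\cB$ and $(D_i-D_1)_{i\ge1}$. The claim follows from Theorem~\ref{t:Burke}. The last display also shows that all the $X_h$ are nonnegative.

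Now let $k\ge2$ and $t>0$, and let $f$ be bounded and $\cF_k$-measurable. Both $f$ and $X_k$ are $\cF_{k-1}$-measurable. Applying the claim for $k$ and for $k-1$,
\[
\E[e^{-tY_k}]\,\E[f]=\E[e^{-tY_k}f]=\E[e^{-tY_{k-1}}]\,\E[e^{-tX_k}f].
\]
Hence $X_k$ is independent of $\cF_k$, and
\[
\E[e^{-tX_k}]=\frac{\kappa_k}{\kappa_k+t}\cdot\frac{\kappa_{k-1}+t}{\kappa_{k-1}}
=\frac{\kappa_k}{\kappa_{k-1}}+\Big(1-\frac{\kappa_k}{\kappa_{k-1}}\Big)\frac{\kappa_k}{\kappa_k+t}.
\]
Since $X_1=Y_1$ is also independent of $\cF_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:joint}]
Since $X_k\le Y_k$, Lemma~\ref{l:incr} gives
\[
\P[Y_k\le x_k\text{ for all }2\le k\le n]\le\prod_{k=2}^n\Big(\frac{\kappa_k}{\kappa_{k-1}}+\kappa_kx_k\Big)\le\frac{\kappa_n}{\kappa_1}\exp\Big(\sum_{k=2}^n\kappa_{k-1}x_k\Big).
\]
The sequence $Y^*=(Y_k^*)$ has the same law as $Y=(Y_k)$, so it is enough to show that the two are independent.

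Reflection exchanges the parameters $\alpha$ and $1-\alpha$. So $Y^*$ is a function of the reflected counterpart $A^*$ of $A=(A_i)$, and of the values $H^\alpha(i,0)$ for $i\ge1$ and $\alpha=\frac12-\theta_k$, $1\le k\le n$. The path $\pi^\alpha_{(i,0)}$ crosses the vertical axis, so~\eqref{e:H} gives
\[
H^\alpha(i,0)=\sup_{j\le0}\big(H^\alpha(0,j)+T_{(1,j),(i,0)}\big).
\]
Hence $Y^*$ is a function of $\cB$, $A^*$ and the weights $\xi_Q$ in the quadrant $Q=\{(x,y):x\ge1,\,y\le0\}$.

The pair $(A,A^*)$ depends only on the weights in $\{v\succeq\bone\}$. By Theorem~\ref{t:Shen}, applied to $\tilde\xi$ with $\alpha=\frac12-\theta_n$ and $\beta=\frac12+\theta_n$, the sequences $A$ and $A^*$ are independent. The pair $(Y,\cB)$ is a function of $A$ and the weights in $\{(x,y):x\le0\}$, so it is independent of $(A^*,\xi_Q)$. Finally, $Y$ is independent of $\cB$ by Lemma~\ref{l:incr}. Thus $Y$ is independent of $(\cB,A^*,\xi_Q)$, and hence of $Y^*$.
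\end{proof}

\end{document}
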